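\documentclass[oneside]{amsart}
\usepackage{amssymb}
\advance\textwidth by +1.0in
\advance\oddsidemargin by -0.5in
\advance\evensidemargin by -0.5in

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Uniqueness of Invariant Subvarieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $p>0$ a general vector field of degree at least two on $\A^n$ has exactly one invariant subvariety of each dimension $1,\dots,n-1$. The same holds for foliations by curves on $\PP^n$. We also prove that every vector field on $\A^n$ of degree less than $(n-1)(p-1)$ has an invariant hypersurface, that this bound is sharp, and we find the degrees in which a general divergence-free vector field has none.
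\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jouanolou \cite{J}, a very general foliation of degree at least two on the complex projective plane has no invariant algebraic curve. Versions in higher dimension are due to Lins Neto and Soares \cite{LS} and to Coutinho and Pereira \cite{CP}. In characteristic $p>0$, Pereira \cite{P} found the opposite behaviour. A vector field $X$ on $\A^n$ with non-zero divergence always has an invariant hypersurface, and the equations of the invariant hypersurfaces divide the determinant
$$
F=\Dep(X,X^p,\dots,X^{p^{n-1}}),\qquad\text{where}\quad \Dep(Y_1,\dots,Y_n)=\det\big(Y_j(x_i)\big).
$$
Bonnet \cite{B} then showed that the group of algebraic solutions modulo first integrals is finite. On a surface, $F$ defines the $p$-divisor of a foliation. Mendson proved that the $p$-divisor of a general foliation of degree $d$ on $\PP^2$ is reduced if $p\nmid d-1$ \cite{M1}. He also proved that it is irreducible for Jouanolou's foliation of degree two, under congruence conditions on $p$, and asked whether it is irreducible and reduced for general foliations \cite[Problem 1]{M2}.

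Here we determine all the invariant subvarieties of a general vector field, in every dimension and with no restriction on $p$. Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $n\ge2$. Subvarieties are closed, reduced and irreducible, and \emph{general} means in a non-empty Zariski open set. Let $D_m(X)$ be the scheme of zeros of $X\wedge X^p\wedge\dots\wedge X^{p^m}$, and let $\delta(n,m)$ be the coefficient of $h^{n-m}$ in the series
$$
\frac{(1+h)^{n+1}}{\prod_{j=0}^{m}\big(1-p^j(d-1)h\big)}\,.
$$

\begin{theorem}\label{main}
Let $d\ge2$ and $1\le m\le n-1$.
\begin{enumerate}
\item[(a)] A general vector field $X$ of degree $d$ on $\A^n_k$ has exactly one invariant subvariety of dimension $m$. It is the scheme $D_m(X)$, which is reduced and irreducible, of degree $\delta(n,m)-\delta(n-1,m)$.
\item[(b)] A general foliation by curves of degree $d$ on $\PP^n_k$ has exactly one invariant subvariety of dimension $m$. It is the corresponding scheme $D_m$, which is reduced and irreducible, of degree $\delta(n,m)$.
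\end{enumerate}
\end{theorem}

The proper invariant subvarieties of positive dimension thus form a single chain $D_1\subset\dots\subset D_{n-1}$. In particular $F$ is irreducible, and the case $n=2$ of (b) answers Mendson's question on the plane. The hypothesis $d\ge2$ is needed, since a general vector field of degree one has $\binom nm$ invariant affine subspaces of dimension $m$. Corollary \ref{projective} extends the uniqueness to sufficiently positive foliations on any smooth projective variety.

Our second result weakens the hypothesis on the divergence in Pereira's theorem, and shows in which degrees it can be dropped. Put $\Omega=dx_1\wedge\dots\wedge dx_n$, so that $\dv(X)=0$ if and only if $i_X\Omega$ is closed.

\begin{theorem}\label{second}
Let $X$ be a vector field on $\A^n_k$.
\begin{enumerate}
\item[(a)] $X$ has an invariant hypersurface unless $i_X\Omega$ is closed and not exact.
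\item[(b)] If $\deg X<(n-1)(p-1)$ then $X$ has an invariant hypersurface. For all $n$ and $p$ there is a vector field of degree $(n-1)(p-1)$ with none.
\item[(c)] Let $d\ge(n-1)(p-1)$. A general divergence-free vector field of degree $d$ has no invariant hypersurface, except when $n=p=2$ and $d\le2$, in which case it has one.
\end{enumerate}
\end{theorem}

For $n=2$ the first assertion of (b) is \cite[Corollary 1]{P}. Part (c) says that Jouanolou's theorem does survive in characteristic $p$, among divergence-free vector fields of large enough degree.

The main step for Theorem \ref{main} is to show that the vector fields with $0\in D_m(X)$ form an irreducible variety. Those of degree one form a reducible set, and we join its components by an explicit family of quadratic vector fields. We then use the Galois action on the singular points and their eigenspaces, an idea used in characteristic zero in \cite{CP}. Theorem \ref{second} comes from a formula for the $p$-th root of $F$ in terms of the Cartier operator.

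\section{Preliminaries}

This section fixes the notation and collects the known facts that we use.

\subsection{Vector fields and determinantal schemes}

A vector field on $\A^n_k$ is a $k$-derivation $X$ of $k[x_1,\dots,x_n]$. Its degree is the largest degree of the $X(x_i)$, and $V_d$ denotes the vector space of vector fields of degree at most $d$.

\begin{definition}
A closed subscheme with ideal $I$ is \emph{invariant} by $X$ if $X(I)\subset I$. It is invariant by a foliation by curves if it is invariant by the local generators of the foliation.
\end{definition}

On a smooth variety, consider the scheme defined by the maximal minors of an $n\times(m+1)$ matrix, where $m<n$. Each of its components has codimension at most $n-m$. If all have codimension $n-m$, then the scheme is Cohen--Macaulay \cite{HE}. In that case it is reduced as soon as it is generically reduced.

Two facts on a morphism of varieties with generic fibre defined over a field $K$ will be used repeatedly. If the generic fibre is irreducible, then $\Aut(\overline K/K)$ acts transitively on its components over $\overline K$. If the generic fibre is integral over $\overline K$, then the general fibre is integral, of the same dimension \cite[9.2.6, 9.7.7]{EGA}.

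\subsection{Derivations in characteristic $p$}

The $p$-th power of a derivation is a derivation. By Jacobson's formula, $(Y+Z)^p-Y^p-Z^p$ is a linear combination of iterated brackets of $Y$ and $Z$. By Hochschild's formula, $(fY)^p-f^pY^p$ is a multiple of $Y$. See \cite[\S5]{K1}.

\begin{lemma}\label{rescale}
Let $X$ and $R$ be commuting vector fields on a smooth variety, with $R^p=R$ (possibly $R=0$). Let $Y=uX+aR$, where $u$ and $a$ are regular functions and $u$ is a unit. Then $R,Y,Y^p,\dots,Y^{p^j}$ and $R,X,X^p,\dots,X^{p^j}$ generate the same module, for every $j\geq 0$.
\end{lemma}

\begin{proof}
Call the second module $N_j$, and let $N_{-1}$ be generated by $R$. Each $N_j$ is closed under brackets, because its generators commute. The two formulas above then give, by induction on $j$, that $Y^{p^j}-u^{p^j}X^{p^j}\in N_{j-1}$.
\end{proof}

The next lemma is familiar for divisors, see \cite{P} and \cite[Proposition 4.13]{MP}.

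\begin{lemma}\label{multiplicity}
If $C$ is an irreducible component of an invariant subscheme $D$, and its multiplicity is prime to $p$, then $C$ is invariant.
\end{lemma}

\begin{proof}
The vector field $X$ acts on the Artinian local ring $\mathcal A=\mathcal O_{D,C}$. If $C$ is not invariant, there is a nilpotent $f\in\mathcal A$ such that $X(f)$ is a unit. Multiplication by $f$ maps $f^{j-1}\mathcal A/f^j\mathcal A$ onto $f^j\mathcal A/f^{j+1}\mathcal A$. This map is injective if $p\nmid j$, because applying $X$ to $f^ja\in f^{j+1}\mathcal A$ gives $jf^{j-1}X(f)a\in f^j\mathcal A$. So the length of $f^j\mathcal A/f^{j+1}\mathcal A$ is constant for $pi\le j<p(i+1)$, and $p$ divides the length of $\mathcal A$.
\end{proof}

In particular, if $f$ divides $X(f)$ and $df\ne0$, then some component of $(f=0)$ is invariant, since $f$ is not a $p$-th power.

The Moore determinant $\det(\lambda_i^{p^{j-1}})_{1\le i,j\le r}$ is non-zero if and only if $\lambda_1,\dots,\lambda_r$ are linearly independent over $\Fp$. For independent $\lambda=(\lambda_1,\dots,\lambda_m)$ we put
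$$
P_\lambda(T)=\prod_{\nu\in\Fp\lambda_1+\dots+\Fp\lambda_m}(T-\nu).
$$
This is the quotient of the Moore determinant of $(\lambda_1,\dots,\lambda_m,T)$ by that of $(\lambda_1,\dots,\lambda_m)$. It is a linear combination of $T,T^p,\dots,T^{p^m}$, and its derivative is a non-zero constant.

\begin{theorem}[{\cite{BN}, \cite[Theorem 2]{P}}]\label{integral}
If $\Dep(X,X^p,\dots,X^{p^{n-1}})=0$, then there is a polynomial $f$ with $X(f)=0$ and $df\neq0$.
\end{theorem}

\begin{theorem}[{Cartier; see \cite[\S7]{K1}, \cite[\S7.1]{K2}}]\label{cartier}
There is an additive operator $\mathbf C$ from closed rational forms to rational forms which kills exact forms, preserves wedge products, and satisfies $\mathbf C(f^p)=f$ and $\mathbf C(x_i^{p-1}dx_i)=dx_i$. For every closed $1$-form $\alpha$ and every vector field $Y$,
$$
(\mathbf C\alpha)(Y)^p=\alpha(Y^p)-Y^{p-1}\big(\alpha(Y)\big).
$$
\end{theorem}

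\section{Invariant subvarieties in $\A^n_k$}

In this section $1\le m\le n-1$. We first study $D_m(X)$ for a single vector field, and then let $X$ vary.

\subsection{Dependency loci}

\begin{definition}
The \emph{$m$-th dependency locus} $D_m(X)$ is the scheme defined by the maximal minors of the $n\times(m+1)$ matrix $M=\big(X^{p^j}(x_i)\big)$, where $1\le i\le n$ and $0\le j\le m$.
\end{definition}

By Lemma \ref{rescale}, $D_m(X)$ does not change when $X$ is multiplied by a unit. Hence $D_m$ is defined for foliations by curves on any smooth variety.

\begin{proposition}\label{contains}
The scheme $D_m(X)$ is invariant, and it contains every invariant subvariety of dimension at most $m$. So, if it is reduced and irreducible of dimension $m$, it is the only invariant subvariety of that dimension.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian matrix of $(X(x_1),\dots,X(x_n))$. As $X$ commutes with its powers, $X(M)=JM$. Therefore $X$ sends each maximal minor of $M$ into the ideal of maximal minors. If $C$ is an invariant subvariety, the $X^{p^j}$ induce derivations of $k(C)$. These derivations lie in a $k(C)$-vector space of dimension $\dim C$, so any $m+1$ of them are dependent when $\dim C\le m$.
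\end{proof}

\begin{definition}
A singular point of $X$ is \emph{non-resonant} if the eigenvalues of the linear part of $X$ at that point are linearly independent over $\Fp$.
\end{definition}

This is an open condition on the eigenvalues, and it implies that they are distinct and non-zero. In particular a non-resonant singular point persists when $X$ is deformed.

\begin{proposition}\label{local}
At a non-resonant singular point there are formal coordinates in which the linear part of $X$ is diagonal and $D_m(X)$ is the reduced union of the coordinate planes of dimension $m$.
\end{proposition}

\begin{proof}
We use the Poincar\'e--Dulac procedure. Let the linear part be $\sum\lambda_ix_i\pd{x_i}$. For $|a|\ge2$, the change of coordinates $x_i\mapsto x_i+cx^a$ adds $c(a\cdot\lambda-\lambda_i)$ to the coefficient of $x^a\pd{x_i}$, and does not affect the other terms of degree at most $|a|$. We have $a\cdot\lambda=\lambda_i$ only if $x^a/x_i$ is a monomial in $x_1^p,\dots,x_n^p$. So we may assume that $X(x_i)=u_ix_i$, with $u_i\in k[[x_1^p,\dots,x_n^p]]$ and $u_i(0)=\lambda_i$. Then $X^{p^j}(x_i)=u_i^{p^j}x_i$. The minor of $M$ with set of rows $I$ is $\prod_{i\in I}x_i$ times a Moore determinant, and the latter is a unit.
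\end{proof}

Thus $D_m(X)$ is reduced at such a point $q$. Each $m$-dimensional subspace of the tangent space at $q$ preserved by the linear part is tangent to exactly one formal branch of $D_m(X)$. This branch lies on exactly one irreducible component.

\subsection{The universal dependency locus}

For a finite-dimensional vector space $V$ of vector fields on $\A^n_k$, let $Z(V)\subset V$ be the scheme defined by the maximal minors of $M(0)$. Its points are the $X\in V$ with $0\in D_m(X)$.

We begin with $V_1$. Write its elements as $X=v+Ax$, with $v\in k^n$ and $A$ a square matrix. The columns of $M(0)$ are then $v,A^{p-1}v,\dots,A^{p^m-1}v$. Let $U\subset Z(V_1)$ be the open set where $A$ has $n$ distinct non-zero eigenvalues and $M(0)$ has rank exactly $m$.

\begin{lemma}\label{linear}
The set $U$ is dense in $Z(V_1)$. The scheme $Z(V_1)$ is generically smooth, of pure codimension $n-m$ in $V_1$.
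\end{lemma}

\begin{proof}
Every component of $Z(V_1)$ has dimension at least $n^2+m$. We first show that the complement of $U$ has smaller dimension.

Fix $s$, and consider the pairs $(v,A)$ for which $k[A]v$ has dimension $s$. Let $f$ and $g$ be the characteristic polynomials of $A$ on $k[A]v$ and on the quotient. Their degrees are $s$ and $n-s$. The pairs $(v,A)$ with given $(f,g)$ form a set of dimension at most
$$
ns+s(n-s)+\big((n-s)^2-(n-s)\big)=n^2-(n-s).
$$
The three terms count the vectors $v,\dots,A^{s-1}v$, the off-diagonal block of $A$, and the matrices with characteristic polynomial $g$. So it suffices to show that, on $Z(V_1)\setminus U$, the pair $(f,g)$ ranges over a set of dimension at most $(n-s)+m-1$.

A relation $\sum_jc_jA^{p^j-1}v=0$ means that $Tf(T)$ divides $\sum_jc_jT^{p^j}$. Each point $[c]\in\PP^m$ allows only finitely many $f$, so $f$ ranges over a set of dimension at most $m$. If $c$ can be chosen with $c_0c_m=0$, then $f$ lies in a set of dimension at most $m-1$, as wanted. Otherwise $c$ is unique up to a scalar, so that $M(0)$ has rank $m$, and $Tf$ is separable because $c_0\ne0$. In this case $(v,A)\notin U$ means that $Tfg$ is not separable. For each $f$ this is a proper closed condition on $g$, and we again get the desired bound.

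It remains to study $U$. Consider the map
$$
(\gamma,\lambda,q)\longmapsto\gamma_*\Big(\sum_i\lambda_i(x_i+q_i)\pd{x_i}\Big),
$$
where $\gamma\in\GL_n$, $q\in k^n$, and the $\lambda_i$ are distinct and non-zero. It is smooth, and its image contains $U$. The inverse image of $Z(V_1)$ is defined by the maximal minors of $(\lambda_i^{p^j}q_i)$. At a point where this matrix has rank $m$ we may assume, after permuting the coordinates, that its first $m$ rows are independent. Then $q_1\cdots q_m\ne0$ and $\lambda_1,\dots,\lambda_m$ are independent over $\Fp$, so the upper left $m\times m$ minor is a unit. The ideal is locally generated by the minors bordering this one, that is, by
\begin{equation}\label{nodes}
q_j\,P_{(\lambda_1,\dots,\lambda_m)}(\lambda_j),\qquad m<j\le n.
\end{equation}
The $2(n-m)$ factors in \eqref{nodes} have independent differentials. Hence this scheme is reduced of codimension $n-m$.
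\end{proof}

Equations \eqref{nodes} show that $Z(V_1)$ can have many components. Quadratic terms are enough to join them.

\begin{lemma}\label{quadratic}
The set $U$ is contained in an irreducible subset of $Z(V_2)$.
\end{lemma}

\begin{proof}
Call the coordinates $x_1,\dots,x_m,y_{m+1},\dots,y_n$. Take $\lambda=(\lambda_1,\dots,\lambda_m)$ independent over $\Fp$, and arbitrary $t,\nu_{m+1},\dots,\nu_n\in k$. Define $X\in V_2$ by
$$
X(x_i)=\lambda_ix_i(1-tx_i),\qquad X(y_j)=\Big(\nu_j+t\sum_{i=1}^m\lambda_ix_i\Big)y_j+t.
$$
Put $P=P_\lambda$. Then $P(X)$ is a derivation, and it is a non-trivial linear combination of $X,X^p,\dots,X^{p^m}$. So its zeros lie in $D_m(X)$.

To compute $P(X)$, put $u_i=x_i/(1-tx_i)$ and $w=\prod_i(1-tx_i)=\prod_i(1+tu_i)^{-1}$. Then
$$
X(u_i)=\lambda_iu_i,\qquad (X-\nu_j)(wy_j)=tw.
$$
Since $P(\lambda_i)=0$, the derivation $P(X)$ kills the $u_i$, and hence the $x_i$ and $w$. Writing $P(T)=P(\nu_j)+Q(T)(T-\nu_j)$ and applying $P(X)$ to $wy_j$, we get
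$$
P(X)(y_j)=P(\nu_j)y_j+b(\lambda,t,x,\nu_j),\qquad b=\frac tw\,Q(X)(w)=\frac tw\sum_{r\in\mathbb N^m}Q(r\cdot\lambda)(-t)^{|r|}u^r.
$$
The first equality shows that $b$ is a regular function of its arguments. The second shows that $b$ vanishes for $t=0$. Suppose instead that $t\ne0$ and $P(\nu_j)=0$. Then $\nu_j=r\cdot\lambda$ for some $r\in\mathbb N^m$, and $Q(\nu_j)=P'(\nu_j)\ne0$. So in this case $b$ is a non-zero polynomial in $x$.

Let $B$ be the irreducible variety of triples $(\lambda,t,x)$. By the above, the resultant of $P(\nu)$ and $b(\lambda,t,x,\nu)$ with respect to $\nu$ is not identically zero on $B$. Hence, for a general point of $B$, the plane curve $P(\nu)y+b(\lambda,t,x,\nu)=0$ is irreducible. Let $\Gamma\subset B\times\A^{2(n-m)}$ be defined by the $n-m$ equations
$$
P(\nu_j)y_j+b(\lambda,t,x,\nu_j)=0,\qquad m<j\le n.
$$
Every component of $\Gamma$ has dimension at least $\dim B+n-m$, and every fibre of $\Gamma\to B$ is a product of $n-m$ curves. So every component dominates $B$. As the general fibre is irreducible, so is $\Gamma$.

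A point of $\Gamma$ gives a vector field $X$ and a point $(x,y)$ of $D_m(X)$. Translating this point to the origin and then applying an element of $\GL_n$, we obtain a morphism $\GL_n\times\Gamma\to Z(V_2)$. For $t=0$ the equations of $\Gamma$ are the equations \eqref{nodes}. Therefore the image contains $U$.
\end{proof}

\begin{lemma}[Fundamental Lemma]\label{fundamental}
If $V$ contains $V_2$, then $Z(V)$ is reduced, irreducible and Cohen--Macaulay, of codimension $n-m$ in $V$.
\end{lemma}

\begin{proof}
By Lemmas \ref{linear} and \ref{quadratic}, some component $Z_0$ of $Z(V)$ contains all of $Z(V_1)$. Let $Z'$ be any component. The minors are homogeneous functions of $X$, so $Z'$ is a cone and meets $V_1$. As $Z'$ has codimension at most $n-m$ in $V$, the intersection $Z'\cap V_1$ has codimension at most $n-m$ in $V_1$. Thus $Z'$ contains a component of $Z(V_1)$.

At a general point of that component, $n-m$ of the minors have independent differentials on $V_1$, by Lemma \ref{linear}. They also have independent differentials on $V$. So $Z(V)$ is smooth of codimension $n-m$ at this point, which lies on both $Z'$ and $Z_0$. Hence $Z'=Z_0$. We conclude that $Z(V)$ is irreducible and generically smooth, of codimension $n-m$. It is therefore Cohen--Macaulay and reduced.
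\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{contains}, it suffices to show that $D_m$ is reduced and irreducible of dimension $m$, and to compute its degree.

\subsection{The affine space}\label{affine}

Let $K=k(V_d)$, and let $X$ be the generic element of $V_d$, regarded as a vector field over $\overline K$. The variety of pairs formed by an element of $V_d$ and one of its singular points is irreducible, of dimension $\dim V_d$. The non-resonant pairs form a non-empty open subset, which is \'etale over $V_d$. So $X$ has singular points, and all of them are non-resonant.

Translations identify the universal dependency locus in $V_d\times\A^n$ with $Z(V_d)\times\A^n$. By the Fundamental Lemma it is irreducible, of dimension $\dim V_d+m$. It dominates $V_d$, because $X$ has singular points. Hence $D_m(X)$ has pure dimension $m$, and $\mathcal G=\Aut(\overline K/K)$ acts transitively on the set $\mathcal C$ of its irreducible components.

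Let $\mathcal B$ be the set of pairs $(q,\Pi)$, where $q$ is a singular point of $X$ and $\Pi$ is an $m$-dimensional subspace preserved by the linear part of $X$ at $q$. Proposition \ref{local} gives a $\mathcal G$-equivariant map $\mathcal B\to\mathcal C$. By transitivity, this map is surjective.

Let $H=\sum H_i\pd{x_i}$ be the homogeneous part of degree $d$ of $X$. Let $E\subset\overline K$ be the algebraic closure of the field generated over $k$ by the coefficients of $H$. Let $\mathcal G_1\subset\mathcal G$ be the subgroup fixing $E$ pointwise, that is, the group of automorphisms of $\overline K$ over $KE=E(V_{d-1})$. We shall show that $\mathcal G_1$ is transitive on $\mathcal C$ and also has a fixed point there.

\smallskip
\noindent\emph{Transitivity.} Over $E$, consider the triples $(X',q,\Pi)$, with $X'$ of degree at most $d-1$, such that $H+X'$ vanishes at $q$ and its linear part at $q$ preserves $\Pi$. Since $d\ge2$, the $1$-jet of $X'$ at $q$ is arbitrary. So these triples form an affine bundle over the product of $\A^n$ and a Grassmannian, which is an irreducible variety. Its generic fibre over $V_{d-1}$ is therefore irreducible, and has $\mathcal B$ as its set of $\overline K$-points. Thus $\mathcal G_1$ is transitive on $\mathcal B$, and hence on $\mathcal C$.

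\smallskip
\noindent\emph{A fixed point.} In the coordinates $z=1/x_n$ and $w_i=x_i/x_n$ ($i<n$), the vector field $\widetilde X=z^{d-1}X$ is polynomial, with
$$
\widetilde X(w_i)=H_i(w,1)-w_iH_n(w,1)+O(z),\qquad \widetilde X(z)=-zH_n(w,1)+O(z^2).
$$
Its singular points on $(z=0)$, and their eigenvalues, depend only on $H$. For the special choice $H_n=-\mu_nx_n^d$ and $H_i=(\mu_i-\mu_n)x_ix_n^{d-1}$ ($i<n$), the point $w=z=0$ is singular with eigenvalues $\mu_1,\dots,\mu_n$, which we may take independent over $\Fp$. So for the generic $H$ there is a non-resonant singular point $q_\infty$ on $(z=0)$. Its coordinates and its eigenvalues belong to $E$.

It follows that $\mathcal G_1$ fixes $q_\infty$ and each of its $n$ eigenlines. Choose $m$ of these lines, not all tangent to $(z=0)$. By Proposition \ref{local} they determine a component of $D_m(\widetilde X)$ which is fixed by $\mathcal G_1$ and is not contained in $(z=0)$. Since $D_m(\widetilde X)$ and $D_m(X)$ agree where $z\ne0$, this gives an element of $\mathcal C$ fixed by $\mathcal G_1$.

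\smallskip
Therefore $D_m(X)$ is irreducible. It is Cohen--Macaulay, and it is reduced at the singular points of $X$, so it is reduced. The same then holds for a general element of $V_d$. This proves (a), except for the degree, which is computed below.

\subsection{The projective space}

Let $W_d$ be the space of homogeneous vector fields $Y=\sum_{i=0}^nY_i\pd{x_i}$ of degree $d$ on $\A^{n+1}$, and let $R$ be the radial vector field. Every foliation of degree $d$ on $\PP^n$ comes from some $Y\in W_d$. On the chart $x_0\ne0$ it is generated by
$$
X_Y=\sum_{i=1}^n\big(Y_i(1,x)-x_iY_0(1,x)\big)\pd{x_i},
$$
which lifts to the vector field $x_0^{1-d}(Y-x_0^{-1}Y_0R)$ on $\A^{n+1}\setminus(x_0=0)$. The lift commutes with $R$ and kills $x_0$. So, by Lemma \ref{rescale}, the $m$-th dependency locus $D_m(Y)\subset\PP^n$ is defined by
$$
R\wedge Y\wedge Y^p\wedge\dots\wedge Y^{p^m}=0.
$$
This is the degeneracy locus of a map $\mathcal O\oplus\bigoplus_{j=0}^m\mathcal O(-p^j(d-1))\to\mathcal O(1)^{n+1}$. By Porteous' formula \cite[Theorem 14.4]{Fu}, it has degree $\delta(n,m)$ whenever it has dimension $m$.

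Fix $m$. We prove by induction on $n\ge m$ that $D_m(Y)$ is reduced and irreducible of dimension $m$ for general $Y$. For $n=m$ the equations are empty and $D_m(Y)=\PP^m$. Assume that $n>m$.

Let $Y^0$ be general among the fields with $Y_0=0$. Then $X_{Y^0}$ is a general element of $V_d$. Its homogeneous part $H$ of degree $d$ defines a general foliation on the hyperplane $(x_0=0)$, and the equations above show that $D_m(Y^0)\cap(x_0=0)=D_m(H)$. By \S\ref{affine} and by induction, $D_m(Y^0)$ has exactly two components, both of dimension $m$. They are the closure $C$ of $D_m(X_{Y^0})$, and $C_\infty=D_m(H)$. The first has multiplicity one. So does the second, because it contains the non-resonant singular point $q_\infty$. Hence
$$
\deg C_\infty=\delta(n-1,m),\qquad \deg C=\delta(n,m)-\delta(n-1,m),
$$
and the proof of (a) is complete.

These two degrees are the coefficients of $h^{n-m-1}$ and $h^{n-m}$ in
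$$
\varphi(h)=\frac{(1+h)^n}{\prod_{j=0}^m(1-p^j(d-1)h)}\,.
$$
Since $m\ge1$, the series $(1-p(d-1)h)\varphi(h)$ has non-negative coefficients. Therefore
\begin{equation}\label{unequal}
\deg C\ge p(d-1)\deg C_\infty>\deg C_\infty.
\end{equation}

The image $V$ of the linear map $Y\mapsto X_Y$ contains $V_2$. The universal dependency locus $\mathcal D\subset W_d\times\PP^n$ is locally trivial over $\PP^n$, and its fibre is the inverse image of $Z(V)$ in $W_d$. By the Fundamental Lemma, $\mathcal D$ is irreducible and Cohen--Macaulay, of dimension $\dim W_d+m$. Its fibre over $Y^0$ has dimension $m$, so $\mathcal D$ is flat over a neighbourhood of $Y^0$.

The components of the geometric generic fibre of $\mathcal D\to W_d$ are conjugate, so they all have the same degree. Specialize the generic point to $Y^0$ along a discrete valuation ring whose fraction field is a field of definition for these components \cite[\S20.3]{Fu}. Each component specializes to an effective cycle of the same degree. The sum of these cycles, counted with the multiplicities of the components, is $C+C_\infty$. So the multiplicities are equal to one, and there are at most two components. If there were two, we would have $\deg C=\deg C_\infty$, contrary to \eqref{unequal}. The geometric generic fibre is thus irreducible and generically reduced. Being Cohen--Macaulay, it is reduced. This proves (b). \qed

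\medskip
Specialization gives a statement about every foliation. For $n=2$ its hypothesis is $p\nmid d+2$, and we recover \cite[Corollary 3.8]{M1}.

\begin{corollary}
Let $d\ge2$ and $1\le m\le n-1$. If $p$ does not divide $\sum_{i=0}^{n-m}\binom{n+1}{i}(d-1)^{n-m-i}$, then every foliation by curves of degree $d$ on $\PP^n_k$ has an invariant subvariety of dimension $m$.
\end{corollary}

\begin{proof}
The sum is congruent to $\delta(n,m)$ modulo $p$. Let $Y$ define the foliation, let $Y'\in W_d$ be general, and take the flat limit of $D_m(Y+tY')$ at $t=0$. On an affine chart, the ideal of the flat family is the saturation, with respect to $k[t]\setminus\{0\}$, of an ideal stable under $X_{Y+tY'}$. So it is stable too, and the limit is invariant by $Y$. The limit has dimension $m$ and degree $\delta(n,m)$. One of its $m$-dimensional components therefore has multiplicity prime to $p$, and Lemma \ref{multiplicity} applies.
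\end{proof}

The Fundamental Lemma also gives the counterpart in characteristic $p$ of the theorem of \cite{CP}.

\begin{corollary}\label{projective}
Let $N$ be a smooth projective variety of dimension $n\ge2$ over $k$, let $\mathcal L$ be an ample line bundle, and let $r\gg0$. The foliation defined by a general section of $T_N\otimes\mathcal L^r$ has exactly one invariant subvariety of each dimension $m=1,\dots,n-1$.
\end{corollary}

\begin{proof}
Let $S$ be the space of sections. For $r\gg0$, the jets of order $p^{n-1}$ of a section at two distinct points can be prescribed arbitrarily. In local coordinates at $q$, the condition $q\in D_m(s)$ says that this jet of $s$ belongs to $Z(V_{p^{n-1}})$.

Consider the triples $(s,q,q')$, where $q$ and $q'$ are distinct points of $D_m(s)$. Every component of this set has codimension at most $2(n-m)$ in $S\times N\times N$. By the Fundamental Lemma, its fibre over each pair of distinct points is irreducible, of codimension $2(n-m)$ in $S$. So the set is irreducible, of dimension $\dim S+2m$.

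The geometric generic section $s$ has a non-resonant singular point. So $D=D_m(s)$ is non-empty, and its components have dimension at least $m\geq1$. It follows that $D\times D$ has dimension $2m$, and that the Galois group is transitive on its components. These correspond to the ordered pairs of components of $D$, and a pair $(C,C)$ cannot be conjugate to a pair $(C,C')$ with $C\ne C'$. Hence $D$ is irreducible of dimension $m$. It is Cohen--Macaulay and reduced at the singular point, so it is reduced, and Proposition \ref{contains} applies.
\end{proof}

\section{Proof of Theorem \ref{second}}

We write $X_j=X^{p^j}$ and $F=\Dep(X_0,\dots,X_{n-1})$. Since the $X_j$ commute, Lie differentiation of $F=\Omega(X_0,\dots,X_{n-1})$ gives Pereira's identity
\begin{equation}\label{pereira}
X_j(F)=\dv(X_j)\,F.
\end{equation}

\subsection{The $p$-th root of $F$}

The following vector field is the regular nilpotent derivation from the theory of truncated polynomial rings, see \cite{Pr}.

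\begin{example}\label{nilpotent}
The vector field
$$
X_*=\pd{x_1}+x_1^{p-1}\pd{x_2}+\dots+(x_1\cdots x_{n-1})^{p-1}\pd{x_n}
$$
has degree $(n-1)(p-1)$ and zero divergence. If $x_i$ is given weight $p^{i-1}$, then $X_*$ lowers weights by one. Hence $X_*^{p^j}(x_i)$ is zero for $j\ge i$, and is a constant for $j=i-1$.

To see that this constant is not zero, work modulo the invariant ideal $(x_1^p,\dots,x_n^p)$. The quotient has a basis consisting of one monomial of each weight $0,\dots,p^n-1$. There $X_*$ sends $x^a\neq 1$ to $a_i$ times the monomial of weight one less, where $i$ is the first index with $a_i\ne0$. Thus $F$ is a non-zero constant. By Proposition \ref{contains}, $X_*$ has no proper invariant subvariety.
\end{example}

\begin{definition}
Let $X$ have zero divergence. Expand $X(x_i)=\sum_af_{i,a}^p\,x^a$, where $0\le a_j<p$ for all $j$. We define the vector field $X^\flat$ by $X^\flat(x_i)=f_{i,a}$, for the exponent $a$ with $x^a=\prod_{j\ne i}x_j^{p-1}$.
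\end{definition}

Grade the forms by multidegree modulo $p$, counting $dx_j$ in the same way as $x_j$. The homogeneous parts of a closed form are closed. Those of non-zero multidegree are exact, by Cartan's formula for the fields $x_j\pd{x_j}$. The part of multidegree zero of $i_X\Omega$ consists of the terms used to define $X^\flat$. Therefore
$$
\mathbf C(i_X\Omega)=i_{X^\flat}\Omega,
$$
and $i_X\Omega$ is exact if and only if $X^\flat=0$.

\begin{proposition}\label{root}
If $\dv(X)=0$ then $F=G^p$, where $G=\Dep(X^\flat,X,X^p,\dots,X^{p^{n-2}})$.
\end{proposition}

\begin{proof}
The coefficients of $F$ and of $G^p$ are polynomial functions of the coefficients of $X$. By Example \ref{nilpotent}, the condition $F\ne0$ is dense among divergence-free fields of any large degree. So we may assume that $F\neq0$.

The Lie derivative $L_{X_j}=(L_X)^{p^j}$ kills $\Omega$. By \eqref{pereira} we get $X_j(F)=0$ for all $j$. Hence $dF=0$, and $F=G_1^p$ for some polynomial $G_1$.

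Let $\alpha_0,\dots,\alpha_{n-1}$ be the rational $1$-forms dual to $X_0,\dots,X_{n-1}$. They are closed because the $X_j$ commute; this construction appears in \cite[\S4.2]{MP}. By Theorem \ref{cartier}, for $j\le n-2$ the function $(\mathbf C\alpha_i)(X_j)$ equals $1$ if $i=j+1$, and $0$ otherwise. Now $\Omega=F\alpha_0\wedge\dots\wedge\alpha_{n-1}$, so $i_X\Omega=G_1^p\,\alpha_1\wedge\dots\wedge\alpha_{n-1}$ and
$$
i_{X^\flat}\Omega=G_1\,\mathbf C\alpha_1\wedge\dots\wedge\mathbf C\alpha_{n-1}.
$$
Evaluating on $(X_0,\dots,X_{n-2})$ gives $G=G_1$.
\end{proof}

We can now prove (a) and (b). Suppose that $X$ has no invariant hypersurface. By Theorem \ref{integral} and Lemma \ref{multiplicity}, $F\neq0$. By \eqref{pereira} and Lemma \ref{multiplicity}, $dF=0$, and so $\dv(X)=0$. Up to here this is the argument of \cite{P}. Proposition \ref{root} now gives $X^\flat\ne0$, so $i_X\Omega$ is not exact. By the definition of $X^\flat$, this forces $\deg X\ge(n-1)(p-1)$. Example \ref{nilpotent} shows that this degree is attained.

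\subsection{General divergence-free vector fields}

Let $d\ge(n-1)(p-1)$, and let $V_d^0\subset V_d$ be the subspace of divergence-free fields.

\begin{lemma}\label{irreducible}
The polynomial function $\Phi(X)=F(0)$ on $V^0_d$ is irreducible.
\end{lemma}

\begin{proof}
It is homogeneous of degree $e=1+p+\dots+p^{n-1}$, and $\Phi(\gamma_*X)=\det(\gamma)\Phi(X)$ for $\gamma\in\GL_n$. Let $\Psi$ be an irreducible factor. It is homogeneous of some degree $e'$, with $1\le e'\le e$. Since $\GL_n$ is connected, $\Psi(\gamma_*X)=\det(\gamma)^w\Psi(X)$ for some integer $w$.

For $\gamma=\operatorname{diag}(t,t^p,\dots,t^{p^{n-1}})$ we have $\det\gamma=t^e$ and $\gamma_*X_*=tX_*$. Moreover $\Psi(X_*)\ne0$, by Example \ref{nilpotent}. Hence $e'=we$, and so $e'=e$.
\end{proof}

Let $X$ be the geometric generic element of $V_d^0$. By Lemma \ref{irreducible} and translation, the universal hypersurface $(F=0)$ in $V_d^0\times\A^n$ is irreducible. So the components of $(F=0)$ are conjugate. If $X$ has an invariant hypersurface, it is one of these components. Then all of them are invariant, and $G$ divides $X(G)$.

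The condition that $G\ne0$ and $G\nmid X(G)$ says that $X(G)$ and the polynomials $x^aG$ with $|a|\le d-1$ are linearly independent. The $p$-th powers of the coefficients of these polynomials are regular functions on $V_d^0$, so the condition is open. If one element of $V_d^0$ satisfies it, then the generic one has no invariant hypersurface. The same is then true of the general one. Indeed, where $F\neq0$ the degrees of the invariant hypersurfaces are bounded, so their existence is a constructible condition. We now exhibit such elements.

Suppose first that $(n,p)\ne(2,2)$, so that $(n-1)(p-1)\ge2$. Choose $\lambda_1,\dots,\lambda_{n-1}$ independent over $\Fp$, put $\lambda_n=-\lambda_1-\dots-\lambda_{n-1}$, and take
$$
X=\sum_{i=1}^n\Big(\lambda_ix_i+\prod_{j\ne i}x_j^{p-1}\Big)\pd{x_i},\qquad\text{for which}\quad X^\flat=\sum_{i=1}^n\pd{x_i}.
$$
The homogeneous part of lowest degree of $G$ is $\sum_i\pm\Delta_i\prod_{j\ne i}x_j$, where $\Delta_i\ne0$ is the Moore determinant of the $\lambda_j$ with $j\ne i$. If $G$ divided $X(G)$, this polynomial would be an eigenvector of the linear part of $X$. But the linear part multiplies $\prod_{j\ne i}x_j$ by $-\lambda_i$, and $\lambda_1\ne\lambda_2$. So $G\nmid X(G)$.

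If $n=p=2$ and $d\ge3$, we use the example $X=y^3\pd x+x\pd y$ of \cite{P}. Here $G=y(x+y^2)$, and $X(G)=x^2+xy^2+y^4$ is not divisible by $y$.

Finally let $n=p=2$ and $d\le2$. A divergence-free field $X=f\pd x+g\pd y$ then has
$$
f=ax+\beta^2y+f_0,\qquad g=\gamma^2x+ay+g_0,
$$
with $a,\beta,\gamma\in k$ and $f_0,g_0\in k[x^2,y^2]$. We find $G=\beta g+\gamma f$ and $dG=(a+\beta\gamma)(\gamma\,dx+\beta\,dy)$, so that $X(G)=(a+\beta\gamma)G$. For general $X$ we have $dG\ne0$, and Lemma \ref{multiplicity} gives an invariant curve. This proves (c). \qed

\end{document}
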